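\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\mn}{\mathbb{N}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\tp}{\overset{{\rm P}}{\to}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the functional limit theorems for divergent
perpetuities in the contractive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(M_k,Q_k)_{k\in\mn}$ be i.i.d.\ random vectors with
$M_1\cdots M_k\to 0$ a.s. Buraczewski and Iksanov showed that, when
$\log|Q_1|$ has a sufficiently heavy regularly varying tail, the rescaled
logarithms of the divergent perpetuity $\sum_{j\leq k}M_1\cdots M_{j-1}Q_j$
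and of the associated Markov chain converge in the $J_1$-topology to
processes of extremal type. We give a short self-contained proof of these
results under the original assumptions, with coefficients of arbitrary sign
and arbitrary dependence. The sum is compared directly with a running
maximum. Cancellations are ruled out by the transience of the random walk
$\log|M_1\cdots M_k|$ and by exchanging neighbouring coefficients.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider i.i.d.\ random vectors $(M_k,Q_k)_{k\in\mn}$ distributed as
$(M,Q)$. The two coordinates may take either sign and may depend on each
other in any way. Given a random variable $X_0$ independent of this
sequence, write $\Pi_0:=1$ and
$$\Pi_k:=M_1\cdots M_k,\qquad X_k:=M_kX_{k-1}+Q_k,\qquad
Y_k:=\sum_{j=1}^k\Pi_{j-1}Q_j,\qquad k\in\mn.$$
Thus $(X_k)$ and $(Y_k)$ are the forward and the backward iterations of the
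random maps $x\mapsto M_kx+Q_k$.

Goldie and Maller \cite{GM} determined when $Y_k$ converges a.s., in which
case the limit is known as a {\it perpetuity}. Convergence may fail even in
the {\it contractive} case $\Pi_k\to0$ a.s., namely when the tail of
$\log|Q|$ is too heavy. For this regime Pakes \cite{Pakes} found
one-dimensional limit laws, and Buraczewski and Iksanov \cite{BI} obtained
the two functional limit theorems recalled below; see also the monograph
\cite{Iksanov}. Our aim is to give a simpler proof of both theorems.

A sum of $k$ positive terms lies between its largest term and $k$ times that
term. For positive coefficients, therefore, the problem reduces at once to
one about maxima, as in \cite{DHKW,HW,IPS}. The difficulty is that terms of
opposite signs may cancel. In \cite{BI} this is handled by a deterministic
theorem on the $J_1$-convergence of signed exponential sums built from point
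measures. That theorem has six hypotheses, rests on a result of \cite{IP},
and is applied through point process convergence and the Skorokhod
representation theorem. We know of no essentially different treatment of
signed coefficients. Here we show instead that the reduction to maxima
remains valid for signed sums.

For $c,\alpha>0$, let $(t_i,y_i)$ be the atoms of a Poisson random measure
on $[0,\infty)\times(0,\infty)$ with intensity
${\rm d}t\times c\alpha y^{-\alpha-1}{\rm d}y$. For $\lambda\in\mr$ put
$$Z^{(c,\alpha)}_\lambda(t):=\sup_{i:\,t_i\leq t}\,(\lambda t_i+y_i),
\quad t\geq0,$$
where $\sup\emptyset:=0$. Almost surely the $t_i$ are positive and dense in
$[0,\infty)$, and each set $[0,T]\times(\delta,\infty)$ with $\delta>0$
contains finitely many atoms. Hence the paths of $Z^{(c,\alpha)}_\lambda$
are nondecreasing and belong to the Skorokhod space $D:=D[0,\infty)$. The
symbol $\Rightarrow$ stands for weak convergence in $D$ with the
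$J_1$-topology as $n\to\infty$, and $\tp$ for convergence in probability.
The logarithms below are finite under the conditions
\begin{align}
\mmp\{Y_k=0\}&=0\quad\text{for all } k\in\mn,\label{nzY}\\
\mmp\{X_k=0\}&=0\quad\text{for all } k\in\mn.\label{nzX}
\end{align}

The following are Theorems 1.1 and 1.5 of \cite{BI}. The drift of
$\log|\Pi_k|$ is visible in the limit in the first and disappears in the
second.

\begin{Theorem}\label{main1}
Let $\me\log|M|=-a\in(-\infty,0)$ and
$\lim_{x\to\infty}x\mmp\{\log|Q|>x\}=c\in(0,\infty)$. Then \eqref{nzY}
implies
\begin{equation}\label{Y1}
\frac{\log|Y_{[n\cdot]+1}|}{an}\ \Rightarrow\ Z^{(c/a,1)}_{-1},
\end{equation}
and \eqref{nzX} implies
\begin{equation}\label{X1}
\frac{\log|X_{[n\cdot]+1}|}{an}\ \Rightarrow\
\big(-t+Z^{(c/a,1)}_{1}(t)\big)_{t\geq0}.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{main2}
Let $M\neq0$ a.s., $\Pi_k\to0$ a.s., and
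$\mmp\{\log|Q|>x\}\sim x^{-\alpha}\ell(x)$ as $x\to\infty$, where
$\alpha\in(0,1]$ and $\ell$ is slowly varying. If $\alpha=1$, suppose that
$\ell(x)\to\infty$. If $\me\log^-|M|=\infty$, suppose that
\begin{equation}\label{light}
\lim_{x\to\infty}\frac{\me(\log^-|M|\wedge x)}{x\mmp\{\log|Q|>x\}}=0.
\end{equation}
Choose $b_n>0$ with $n\mmp\{\log|Q|>b_n\}\to1$. Then \eqref{nzY} implies
\begin{equation}\label{Y2}
b_n^{-1}\log|Y_{[n\cdot]+1}|\ \Rightarrow\ Z^{(1,\alpha)}_0,
\end{equation}
and \eqref{nzX} implies
\begin{equation}\label{X2}
b_n^{-1}\log|X_{[n\cdot]+1}|\ \Rightarrow\ Z^{(1,\alpha)}_0.
\end{equation}
\end{Theorem}

\begin{Rem}
Since the theorems concern $\log$ rather than $\log^+$, any proof must
bound $\min_{k\leq n}|Y_k|$ and $\min_{k\leq n}|X_k|$ from below. In the
arXiv version of \cite{BI} the required bound, relation (3.1) there, is
inferred from $\max_{k\leq n}|Y_k|\tp\infty$, which does not suffice.
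Step~2 below supplies this point. Apart from laws of large numbers and
elementary properties of the $J_1$-topology, our proof uses no outside
results.
\end{Rem}

\begin{Rem}
Several ingredients are not new. From \cite{BI} we take the splitting into
large and small terms, the passage from $(Y_k)$ to $(X_k)$ through
$(1/M,Q/M)$, and the truncation of $\log^-|M|$. The conclusion of Step~1 is
due to Lamperti \cite{Lamperti} for $\lambda=0$ and can be derived from
\cite{IP} in general; we prove it by a standard quantile coupling.
Randomizing two consecutive maps while keeping the product of their
multipliers fixed goes back, as far as we know, to the symmetrization
arguments of Grincevi\v{c}ius, see \cite{Grin} and \cite{GM}. The counting
in Step~2 is the lacunary case of the Littlewood--Offord argument
\cite{LO}, and \eqref{green} is the classical bound for transient random
walks \cite{Feller}.
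\end{Rem}

Section \ref{sec:tool} contains a single limit theorem which covers all four
relations above. Its three assumptions are verified for Theorem \ref{main1}
in Section \ref{sec:proof1} and for Theorem \ref{main2} in Section
\ref{sec:proof2}.

\section{Main technical tool}\label{sec:tool}

Let $(A_k,B_k)_{k\in\mn}$ be i.i.d.\ copies of a vector $(A,B)$ with
$A\neq0$ a.s., and let $W_0$ be a random variable independent of them. For
$k\in\mn_0:=\mn\cup\{0\}$ put
$$R_k:=A_1\cdots A_k,\qquad S_k:=\log|R_k|,\qquad
W_k:=W_0+\sum_{j=1}^kR_{j-1}B_j,$$
with $R_0:=1$.

\begin{Theorem}\label{tool}
Let $c,\alpha>0$, $\lambda\in\mr$, and let $b_n>0$ satisfy
$b_n/\log n\to\infty$. Assume that
\begin{itemize}
\item[(B1)] $|S_k|\to\infty$ a.s., and $W_k\neq0$ a.s.\ for all $k\in\mn$;
\item[(B2)] $n\mmp\{\log|B|>b_nx\}\to cx^{-\alpha}$ for all $x>0$;
\item[(B3)] $\Delta_n(T):=\max_{0\leq k\leq nT}|S_k/b_n-\lambda k/n|\tp0$
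for all $T\in\mn$.
\end{itemize}
Then $b_n^{-1}\log|W_{[n\cdot]+1}|\Rightarrow Z:=Z^{(c,\alpha)}_\lambda$.
\end{Theorem}

\begin{proof}
We begin with two observations. By (B3),
$b_n^{-1}\max_{k\leq n}\big|\log|A_k|\big|\tp0$. Since the $A_k$ are i.i.d.,
this means that
\begin{equation}\label{Asmall}
n\mmp\big\{\big|\log|A|\big|>\eps b_n\big\}\to0\quad\text{for all }\eps>0.
\end{equation}
Next, call nonzero numbers $x_1,\ldots,x_m$ {\it separated} if
$\big|\log|x_i|-\log|x_j|\big|>1$ for $i\neq j$. For such numbers
\begin{equation}\label{lac}
|x_1+\ldots+x_m|\geq\Big(1-\sum_{l\geq1}e^{-l}\Big)\max_i|x_i|
\geq\frac13\max_i|x_i|.
\end{equation}

Set $\eta_j:=\log^+|B_j|$, $\xi_j:=S_{j-1}+\eta_j$ and
$V_k:=\max_{1\leq j\leq k}\xi_j$. Note that $|R_{j-1}B_j|\leq e^{\xi_j}$,
with equality if $\eta_j>0$. Step 1 proves that
$b_n^{-1}V_{[n\cdot]+1}\Rightarrow Z$, and Steps 2--4 prove that
\begin{equation}\label{compare}
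b_n^{-1}\max_{1\leq k\leq nT}\big|\log|W_k|-V_k\big|\ \tp\ 0
\quad\text{for all }T\in\mn.
\end{equation}
This is enough, because perturbations that vanish locally uniformly in
probability do not affect weak limits in $D$. From now on we fix $T\in\mn$
and $\eps\in(0,1)$.

\medskip
\noindent{\sc Step 1: the maxima}. Let $\zeta_{n,j}$ be the largest $y_i$
with $(j-1)/n<t_i\leq j/n$. For fixed $n$ these variables are i.i.d.\ with
distribution function $\exp(-cx^{-\alpha}/n)$. With
$F(y):=\mmp\{\eta_1\leq y\}$, define
$$\varphi_n(x):=\min\{y\geq0:\ F(b_ny)^n\geq\exp(-cx^{-\alpha})\},\quad x>0.$$
By the quantile transformation, $(\varphi_n(\zeta_{n,j}))_{j\in\mn}$ has the
same law as $(\eta_j/b_n)_{j\in\mn}$. Condition (B2) gives
$F(b_ny)^n\to\exp(-cy^{-\alpha})$ for $y>0$, so $\varphi_n(x)\to x$ for
$x>0$. The convergence is uniform on bounded sets, the $\varphi_n$ being
nonnegative and nondecreasing. With $y^*:=\max_{t_i\leq T}y_i<\infty$ we
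obtain, a.s.,
$$\max_{1\leq k\leq nT}\Big|\max_{1\leq j\leq k}\Big(\frac{\lambda j}{n}
+\varphi_n(\zeta_{n,j})\Big)-Z\Big(\frac kn\Big)\Big|
\leq\frac{|\lambda|}{n}+\sup_{0<x\leq y^*}|\varphi_n(x)-x|\ \to\ 0.$$
Moreover, $f(([n\cdot]+1)/n)\to f$ in the $J_1$-topology for every $f\in D$.
Indeed, $f$ is a uniform limit of step functions in $D$, and for a step
function the discretization only moves each jump by at most $1/n$. Therefore
$$\max_{1\leq j\leq[n\cdot]+1}(\lambda j/n+\eta_j/b_n)\ \Rightarrow\ Z.$$
Finally, for $1\leq k\leq nT$, the maximum
$\max_{1\leq j\leq k}(\lambda j/n+\eta_j/b_n)$ differs from $V_k/b_n$ by at
most $\Delta_n(T)+|\lambda|/n$. Hence $b_n^{-1}V_{[n\cdot]+1}\Rightarrow Z$.

\medskip
\noindent{\sc Step 2: a lower bound valid at all times}. Let $J_k$ be the set
of integers in $[0,\eps k]$ if $\lambda\leq0$, and in $[(1-\eps)k,k]$ if
$\lambda>0$. We claim that, for some a.s.\ finite random variable $C$,
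\begin{equation}\label{floor}
\log|W_k|\geq\min_{j\in J_k}S_j-C\quad\text{for all }k\in\mn.
\end{equation}
Exchanging $(A_{j+1},B_{j+1})$ with $(A_{j+2},B_{j+2})$ preserves all $R_i$
with $i\neq j+1$, and for $k\geq j+2$ it replaces $W_k$ by $W_k-d_j$, where
$$d_j:=R_j\Theta_j,\qquad
\Theta_j:=B_{j+1}(1-A_{j+2})-B_{j+2}(1-A_{j+1}).$$
We have $\mmp\{\Theta_0\neq0\}>0$. Otherwise, since $\mmp\{A=1\}<1$ by (B1),
Fubini's theorem would give $B=r(1-A)$ a.s.\ for a constant $r$. Then
$\log^+|B|\leq\log^+(2|r|)+\big|\log|A|\big|$, which is incompatible with
(B2) and \eqref{Asmall}. So, using (B1), we can choose first $K>0$ and then
an integer $L\geq2$ such that
\begin{equation}\label{p}
p:=\mmp\big\{\big|\log|\Theta_0|\big|\leq K,\ \ |S_m|>2K+2
\text{ for all }m\geq L\big\}>0.
\end{equation}
Call $j\in L\mn_0$ {\it good} if $\big|\log|\Theta_j|\big|\leq K$ and
$|S_i-S_j|>2K+2$ for all $i\in L\mn$ with $i>j$. The numbers $d_j$ with good
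$j$ are separated and satisfy $\log|d_j|\geq S_j-K$. Let $G_k$ be the set of
good $j$ with $j,j+2\in J_k$, and put $\delta_k:=\min_{j\in G_k}|d_j|$. By
\eqref{p} and Birkhoff's ergodic theorem, applied to the i.i.d.\ blocks of
length $L$, the good indices have positive density a.s. In particular,
a.s., $\#G_k\geq\sqrt k$ for all large $k$.

Now take independent fair coins $\sigma_j\in\{0,1\}$, $j\in L\mn_0$,
independent of everything else, and perform the exchange at each $j$ with
$\sigma_j=1$. This preserves the joint law of $W_0$ and the coefficients. It
also leaves $R_j$ and $|\Theta_j|$ unchanged for $j\in L\mn_0$, hence $G_k$
and $\delta_k$ as well. Condition on $W_0$, on the original coefficients and
on the coins outside $G_k$. The new value of $W_k$ is then a constant minus
$\sum_{j\in G_k}\sigma_jd_j$. By \eqref{lac}, any two of the $2^{\#G_k}$
outcomes of the remaining coins give values at least $\delta_k/3$ apart, so
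at most one value lies in $(-\delta_k/6,\delta_k/6)$. Thus
$$\mmp\big\{\#G_k\geq\sqrt k,\ |W_k|<\delta_k/6\big\}\leq2^{-\sqrt k}.$$
By the Borel--Cantelli lemma, a.s., the inequality in \eqref{floor} holds
with $C=K+\log6$ for all large $k$. Since $W_k\neq0$, enlarging $C$ takes
care of the remaining $k$.

\medskip
\noindent{\sc Step 3: the large terms are separated}. Let $I$ be a closed
interval of length $2$. At most $L$ of the events
$$\{S_m\in I,\ |S_l-S_m|>2\text{ for all }l\geq m+L\},\quad m\in\mn_0,$$
can occur simultaneously. By \eqref{p}, the $m$th of them has probability at
least $p\,\mmp\{S_m\in I\}$. Hence
\begin{equation}\label{green}
\sum_{m\geq0}\mmp\{S_m\in I\}\leq L/p.
\end{equation}
For $i<j$ write
$$\xi_j-\xi_i=(S_{j-1}-S_i)+(\log|A_i|-\eta_i+\eta_j).$$
The first bracket is distributed as $S_{j-i-1}$ and is independent of the
vector $(A_i,B_i,B_j)$, whose law does not depend on $i$ and $j$.
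Integrating \eqref{green} against this law gives, for each $i$,
$$\sum_{j>i}\mmp\{\eta_i>\eps b_n,\ \eta_j>\eps b_n,\ |\xi_j-\xi_i|\leq1\}
\leq\frac Lp\,\big(\mmp\{\eta_1>\eps b_n\}\big)^2.$$
The right-hand side is $O(n^{-2})$ by (B2). Call the term $R_{j-1}B_j$
{\it large} if $j\leq nT$ and $\eta_j>\eps b_n$. Summing over $i\leq nT$, we
see that the large terms are separated with probability $1-O(1/n)$.

\medskip
\noindent{\sc Step 4: proof of \eqref{compare}}. We work on the event that
the large terms are separated and $|W_0|+nT\leq e^{\eps b_n}/12$. Its
probability tends to one. Let $1\leq k\leq nT$ and
$H_k:=\max_{0\leq j<k}S_j$, so that $V_k\geq H_k\geq0$. The upper bound is
immediate:
$$|W_k|\leq(|W_0|+nT)e^{V_k}\leq e^{V_k+\eps b_n}.$$
For the lower bound, suppose first that $V_k>H_k+2\eps b_n$. Then the maximum
$V_k$ is attained at a large term, and by \eqref{lac} the sum of the large
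terms of $W_k$ has modulus at least $e^{V_k}/3$. The other terms and $W_0$
contribute at most $(|W_0|+nT)e^{H_k+\eps b_n}\leq e^{V_k}/12$. Thus
$|W_k|\geq e^{V_k}/4$.

Suppose next that $V_k\leq H_k+2\eps b_n$. With $\lambda^+:=\max(\lambda,0)$,
the definitions of $\Delta_n(T)$ and $J_k$ give
$$\frac{H_k}{b_n}\leq\frac{\lambda^+k}{n}+\Delta_n(T),\qquad
\min_{j\in J_k}\frac{S_j}{b_n}\geq\frac{\lambda^+k}{n}-|\lambda|T\eps
-\Delta_n(T).$$
Therefore, by \eqref{floor},
$$b_n^{-1}(\log|W_k|-V_k)\geq-(2+|\lambda|T)\eps-2\Delta_n(T)-C/b_n.$$
These bounds are uniform in $k$ and $\eps$ is arbitrary, so \eqref{compare}
follows.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec:proof1}

\noindent{\sc Proof of \eqref{Y1}}. Take $(A,B)=(M,Q)$, $W_0=0$ and
$b_n=an$, so that $W_k=Y_k$. The tail assumption gives (B2) with parameters
$(c/a,1)$. By the strong law of large numbers $S_k/k\to-a$ a.s. This gives
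(B3) with $\lambda=-1$ and, together with \eqref{nzY}, also (B1). Theorem
\ref{tool} yields \eqref{Y1}.

\medskip
\noindent{\sc Proof of \eqref{X1}}. Keep $b_n=an$, but take
$(A,B)=(1/M,Q/M)$ and $W_0=X_0$. Then $S_k=-\log|\Pi_k|$ and
\begin{equation}\label{XW}
X_k=\Pi_kW_k,\qquad\log|X_k|=\log|W_k|-S_k.
\end{equation}
Since the walk $(S_k)$ has only changed sign, (B3) holds with $\lambda=1$,
and (B1) follows from \eqref{nzX}. For $0<\eps<x$, the probability
$\mmp\{\log|Q/M|>b_nx\}$ lies between the two numbers
$$\mmp\{\log|Q|>b_n(x\pm\eps)\}\mp\mmp\big\{\big|\log|M|\big|>\eps b_n\big\}.$$
The last probability is $o(1/n)$ by \eqref{Asmall}, which was derived from
(B3) alone. Multiplying by $n$ and letting $n\to\infty$ and then $\eps\to0$,
we see that (B2) passes from $Q$ to $Q/M$ with the same parameters. So
Theorem \ref{tool} applies to $(W_k)$. By (B3), $S_{[nt]+1}/b_n\to\lambda t$
locally uniformly in probability, and subtracting a fixed continuous function
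is a continuous operation on $D$. Hence \eqref{XW} yields \eqref{X1}.\qed

\section{Proof of Theorem \ref{main2}}\label{sec:proof2}

The assumptions imply that $b_n\to\infty$ and $x\mmp\{\log|Q|>x\}\to\infty$
as $x\to\infty$. Consequently $b_n/n\sim b_n\mmp\{\log|Q|>b_n\}\to\infty$,
and \eqref{light} holds also when $\me\log^-|M|<\infty$.

\medskip
\noindent{\sc Proof of \eqref{Y2}}. Take $(A,B)=(M,Q)$ and $W_0=0$. Condition
(B1) follows from $\Pi_k\to0$ and \eqref{nzY}. Regular variation gives (B2)
with parameters $(1,\alpha)$. For
$\Sigma_n:=\sum_{k=1}^{nT}\log^-|M_k|$, relation \eqref{light} shows that
$$\me\Big(\frac{\Sigma_n}{b_n}\wedge1\Big)\leq
\frac{nT\,\me(\log^-|M|\wedge b_n)}{b_n}\ \to\ 0,$$
that is, $\Sigma_n/b_n\tp0$. For $k\leq nT$ we have
$-\Sigma_n\leq S_k\leq\sup_{j\geq0}S_j$, and the supremum is a.s.\ finite
because $S_j\to-\infty$. This proves (B3) with $\lambda=0$, and Theorem
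\ref{tool} yields \eqref{Y2}.

\medskip
\noindent{\sc Proof of \eqref{X2}}. We have just checked (B2) and (B3) for
$(M,Q)$, without using \eqref{nzY}. These two conditions, $\Pi_k\to0$ and
\eqref{nzX} are all that the proof of \eqref{X1} required. The same proof,
with the present $b_n$ and $\lambda=0$, gives \eqref{X2}.\qed

\end{document}
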